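\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\GL{\mathsf{GL}}
\newcommand\CS{\mathsf{CS}}
\newcommand\CSM{\mathsf{CSM}}
\newcommand\ER{\mathsf{ER}}
\newcommand\nec{\Box}
\newcommand\pos{\Diamond}
\newcommand\sub{\mathrm{Sub}}
\newcommand\lit{\mathrm{Lit}}
\newcommand\cl{\mathrm{Cl}}
\newcommand\g[1]{\mathcal{G}#1}
\newcommand\rel[1]{\mathrel{R_{#1}}}
\newcommand\set[1]{\{#1\}}

\title{A Short Proof of Uniform Lyndon Interpolation\\ for Bimodal Provability Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Sierra Miranda and Studer that the bimodal provability logics $\CS$, $\CSM$ and $\ER$ have uniform Lyndon interpolation.
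The interpolant is defined by a finite recursion and verified with one model construction, which is the same for the three logics.
The proof uses no sequent calculus, no non-wellfounded proofs and no fixpoint theorem.
As a by-product, the model construction also shows that cut is eliminable in the wellfounded sequent calculi for these logics.
\end{abstract}

\section{Introduction}

In provability logic, $\nec\phi$ is read as saying that $\phi$ is a theorem of a given theory.
Solovay~\cite{solovay} proved that, for Peano Arithmetic, the principles provable under this reading are exactly the theorems of $\GL$.
To compare two theories one uses two modalities, $\nec_0$ and $\nec_1$.
The basic system for this purpose is $\CS$ (see~\cite{smorynski}).
Adding $\nec_0\phi\to\nec_1\phi$, which says that the second theory contains the first, gives $\CSM$.
Adding $\nec_1(\nec_0\phi\to\phi)$, which says that the second theory proves local reflection for the first, gives the Kripke incomplete logic $\ER$ of Carlson~\cite{carlson} and Montagna~\cite{montagna}.

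For $\GL$, uniform interpolation is due to Shavrukov~\cite{shavrukov}, with later proofs by Visser~\cite{visser96} and B\'ilkov\'a~\cite{bilkova}, and Lyndon interpolation is due to Shamkanov~\cite{shamkanov}.
Kurahashi~\cite{kurahashi} introduced their common strengthening, uniform Lyndon interpolation, and proved it for $\GL$.

Recently, Sierra Miranda and Studer~\cite{bimodal} proved uniform Lyndon interpolation for $\CS$, $\CSM$ and $\ER$ (see also~\cite{gls} for their method).
Theirs is the only earlier proof that we know of.
They introduce wellfounded and non-wellfounded sequent calculi, translate between them and eliminate cuts.
They then extract a system of equations from a cyclic proof search, solve it by a polarity-preserving fixpoint theorem, and verify the solution by two corecursive constructions.
This is done for $\CS$ and again for $\ER$, while $\CSM$ is reduced to $\CS$.

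The contributions of the present paper are the following.
\begin{enumerate}
\item We prove the same theorem directly from the axioms, for the three logics at once (Theorem~\ref{th:ulip}). The proof rests on three short lemmas. Apart from elementary reasoning in normal modal logics, the only fact we import is that L\"ob's axiom yields $\nec\phi\to\nec\nec\phi$.
\item The interpolant is an explicit formula, and its modal depth is linear in the size of the input.
\item Independently of interpolation, we reprove cut-free completeness of the wellfounded calculi of~\cite{bimodal} (Theorem~\ref{th:cut}). This argument is semantic. It gives no cut reduction steps, and we do not treat the non-wellfounded calculi.
\end{enumerate}

Two observations make the proof short.
The first removes the fixpoints.
We describe each type $X$ of subformulas by saying which types must occur, and which types may occur, at its successors.
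By L\"ob's axiom, the ``must'' part only needs types with more $\nec$-formulas than $X$.
The ``may'' part is circular only at types with the same $\nec$-formulas as $X$.
These types have the same ``may'' part as $X$ and inherit it by transitivity, so the circular occurrence can be left out.
The second observation removes the need for a separate treatment of $\ER$.
If every world is replaced by infinitely many copies and $\nec_1$ is read as ``at all but finitely many successors'', then L\"ob's axioms and the reflection axiom can hold together.

Several ingredients come from earlier work.
Induction on the depth of a type in a finite Henkin model, at a cost of two modal operators per level, underlies the bisimulation proofs of Visser~\cite{visser96} and Kurahashi~\cite{kurahashi}.
Our recursion can be seen as an explicit form of that induction.
B\'ilkov\'a~\cite{bilkova} also cuts off a recursive call that meets no new $\nec$-formulas, and our formulas have the same general shape as the preinterpolants of~\cite{bimodal}.
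Countermodels made of pairs of types appear in Smory\'nski's proof of Craig interpolation for $\GL$~\cite{smorynski78}; see~\cite[Section~7]{six} for their use in Lyndon interpolation for $\mathsf K$.
Stretching a world into an infinite chain to obtain reflection is familiar from Visser's tail models~\cite{visser84}, and infinite models for $\ER$ are studied in~\cite{visser95}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} defines the logics and the interpolation property.
Section~\ref{sec:hintikka} contains the model construction.
In Section~\ref{sec:interpolation} we define the interpolant and prove the main theorem.
Section~\ref{sec:cut} applies the model construction to sequent calculi.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bimodal provability logic}

We write formulas in negation normal form, so that polarities can be read off directly:
\[
  \theta ::= p \mid \neg p \mid \top \mid \bot \mid \theta\wedge\theta \mid \theta\vee\theta \mid \nec_i\theta \mid \pos_i\theta .
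\]
Throughout, $i$ and $j$ range over $\set{0,1}$.
The formulas $p$ and $\neg p$ are \emph{literals}, and those of the form $\nec_i\theta$ are \emph{$\nec$-formulas}.
The negation $\neg\theta$ is obtained by exchanging $p$ with $\neg p$, $\top$ with $\bot$, $\wedge$ with $\vee$, and $\nec_i$ with $\pos_i$.
We write $\theta\to\eta$ for $\neg\theta\vee\eta$, and we put $\bigwedge\varnothing=\top$ and $\bigvee\varnothing=\bot$.
We let $\sub(\theta)$ be the set of subformulas of $\theta$, where literals have no proper subformulas, and $\lit(\theta)$ the set of literals in $\sub(\theta)$.

A \emph{Boolean valuation} assigns arbitrary truth values to variables and $\nec$-formulas.
It extends to all formulas, with $\pos_i\theta$ treated as the negation of $\nec_i\neg\theta$.
A \emph{tautology} is a formula true under every Boolean valuation.

\begin{definition}
$\CS$ is the least set of formulas that is closed under modus ponens and necessitation (from $\theta$ infer $\nec_i\theta$) and contains the tautologies and all instances of
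\[
 (\mathrm K)\ \ \nec_i(\theta\to\eta)\to(\nec_i\theta\to\nec_i\eta),\qquad
 (\mathrm L)\ \ \nec_i(\nec_i\theta\to\theta)\to\nec_i\theta,\qquad
 (\mathrm C)\ \ \nec_j\theta\to\nec_i\nec_j\theta .
\]
The logics $\CSM$ and $\ER$ are obtained by adding to these axioms, respectively,
\[
 (\mathrm M)\ \ \nec_0\theta\to\nec_1\theta
 \qquad\text{and}\qquad
 (\mathrm{ER})\ \ \nec_1(\nec_0\theta\to\theta).
\]
\end{definition}

Usually (C) is postulated only for $i\neq j$, since the case $i=j$ is derivable from (L) \cite[Chapter~1, Theorem~18]{boolos}.
From now on $L$ is any one of $\CS$, $\CSM$ and $\ER$.
We write $\vdash\theta$ for $\theta\in L$, and call $\theta$ \emph{consistent} if $\nvdash\neg\theta$.

\subsection{Uniform Lyndon interpolation}

We use Kurahashi's definition~\cite{kurahashi}, stated in terms of literals.

\begin{definition}\label{def:ulip}
$L$ has \emph{uniform Lyndon interpolation} if for every formula $\phi$ and every $P\subseteq\lit(\phi)$ there is a formula $\iota$ such that
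\begin{enumerate}
\item $\lit(\iota)\subseteq P$,
\item $\vdash\phi\to\iota$, and
\item for every $\psi$ with $\lit(\phi)\cap\lit(\psi)\subseteq P$, if $\vdash\phi\to\psi$ then $\vdash\iota\to\psi$.
\end{enumerate}
\end{definition}

This implies the property as formulated in~\cite{bimodal}.
There the primitives are $\bot$, $\to$ and $\nec_i$, and both $\iota$ and $\psi$ are required to have their positive variables in a given set $V_+$ and their negative variables in a given set $V_-$.
The usual translations between the two languages preserve provability, and they match positive and negative occurrences of $p$ with the literals $p$ and $\neg p$.
So it suffices to take $P=\lit(\phi)\cap(V_+\cup\set{\neg p\mid p\in V_-})$.

\section{Hintikka systems for bimodal provability}\label{sec:hintikka}

In this section we prove a criterion for consistency.
All differences between the three logics are contained in the following definition.

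\begin{definition}\label{def:succ}
Let $\Gamma$ and $\Delta$ be sets of formulas.
We write $\Gamma\sqsubseteq\Delta$ if every $\nec$-formula in $\Gamma$ is in $\Delta$.
We write $\Gamma\rel i\Delta$ if $\Gamma\sqsubseteq\Delta$ and the following hold for all $\sigma$.
\begin{itemize}
\item[(R1)] $\nec_i\sigma\in\Gamma$ implies $\sigma\in\Delta$.
\item[(R2)] If $L=\CSM$ and $i=1$, then $\nec_0\sigma\in\Gamma$ implies $\sigma\in\Delta$.
\item[(R3)] If $L=\ER$ and $i=1$, then $\nec_0\sigma\in\Delta$ implies $\sigma\in\Delta$.
\end{itemize}
\end{definition}

It is immediate from the definition that
\begin{equation}\label{eq:trans}
  \Gamma\sqsubseteq\Delta \ \text{ and }\ \Delta\rel i\Xi \quad\text{imply}\quad \Gamma\rel i\Xi .
\end{equation}

\begin{definition}
A \emph{Hintikka set} is a set of formulas that contains neither $\bot$ nor a pair $p,\neg p$, contains both conjuncts of each of its conjunctions, and contains a disjunct of each of its disjunctions.
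A \emph{Hintikka system} is a finite set $W$, with a Hintikka set $H(u)$ and a \emph{rank} $r(u)\in\mathbb N$ for each $u\in W$, such that every $\pos_i\chi\in H(u)$ has a \emph{witness}: some $v\in W$ with
\[
  H(u)\rel i H(v),\qquad \chi\in H(v),\qquad r(v)<r(u).
\]
\end{definition}

Every Hintikka system determines a model.
Its \emph{points} are the elements of $W\times\mathbb N$, and $\set u\times\mathbb N$ is the \emph{column} of $u$.
For a point $x=(u,n)$ put
\[
  N_i(x)=\set{(v,m)\mid H(u)\rel i H(v)\text{ and }(r(v),m)<(r(u),n)},
\]
where $<$ is the lexicographic well-order of $\mathbb N\times\mathbb N$.
A variable $p$ is true at $x$ iff $p\in H(u)$, and the Boolean connectives have their usual meaning.
For the modalities we stipulate:
\begin{itemize}
\item $\nec_0\theta$ is true at $x$ iff $\theta$ is true at all points of $N_0(x)$;
\item $\nec_1\theta$ is true at $x$ iff $\theta$ is true at all but finitely many points of $N_1(x)$.
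\end{itemize}
Dually, $\pos_0\theta$ requires $\theta$ at some point of $N_0(x)$, and $\pos_1\theta$ requires $\theta$ at infinitely many points of $N_1(x)$.
Thus $\neg\theta$ is true exactly where $\theta$ is false.

\begin{lemma}[Model existence]\label{lm:model}
In the model of a Hintikka system,
\begin{enumerate}
\item every $\theta\in H(u)$ is true throughout the column of $u$;
\item every theorem of $L$ is true at every point.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1.
We use induction on $\theta$.
The non-modal cases hold because $H(u)$ is a Hintikka set.
If $\nec_i\sigma\in H(u)$, then by (R1) we have $\sigma\in H(v)$ for all $(v,m)\in N_i(u,n)$.
If $\pos_i\chi\in H(u)$ has the witness $v$, then $\chi\in H(v)$ and the whole column of $v$ lies in $N_i(u,n)$.
In both cases the induction hypothesis applies.

Proof of 2.
The tautologies and (K) are true everywhere, and both rules preserve being true everywhere.
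We check the other axioms at a point $x$.

\emph{Axiom} (C).
By \eqref{eq:trans} and the transitivity of $<$, we have for all $i$ and $j$ that
\begin{equation}\label{eq:nbh}
  y\in N_i(x)\quad\text{implies}\quad N_j(y)\subseteq N_j(x).
\end{equation}
So if $\nec_j\theta$ is true at $x$, it is true throughout $N_i(x)$.

\emph{Axiom} (L) \emph{for $\nec_0$.}
Let $\nec_0\theta$ be false at $x$.
Among the points of $N_0(x)$ where $\theta$ is false, take $y=(v,m)$ with $(r(v),m)$ least.
By \eqref{eq:nbh} and minimality, $\nec_0\theta$ is true at $y$.
Hence $\nec_0(\nec_0\theta\to\theta)$ is false at $x$.

\emph{Axiom} (L) \emph{for $\nec_1$.}
Let $\nec_1\theta$ be false at $x$, so that the set $F$ of points of $N_1(x)$ where $\theta$ is false is infinite.
As $W$ is finite, the column of some $v$ contains infinitely many points of $F$.
Take such a $v$ of least rank, and let $y$ be any point of $F$ in its column.
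The columns of rank less than $r(v)$ contain only finitely many points of $F$, and the other columns contain only finitely many points of $N_1(y)$.
So $F\cap N_1(y)$ is finite, and by \eqref{eq:nbh} $\nec_1\theta$ is true at $y$.
Since there are infinitely many such $y$, the formula $\nec_1(\nec_1\theta\to\theta)$ is false at $x$.

\emph{Axiom} (M), \emph{if $L=\CSM$.}
By (R2), $N_1(x)\subseteq N_0(x)$.

\emph{Axiom} (ER), \emph{if $L=\ER$.}
Suppose that the column of $v$ meets $N_1(x)$.
Then $H(v)\rel 0 H(v)$ by (R3), so $(v,m)\in N_0(v,n)$ whenever $m<n$.
Thus, if $\theta$ is false at $(v,m)$, then $\nec_0\theta$ is false at $(v,n)$ for all $n>m$.
It follows that $\nec_0\theta\to\theta$ fails at most once in this column.
As $W$ is finite, it fails at only finitely many points of $N_1(x)$.
\end{proof}

\section{Interpolation}\label{sec:interpolation}

We first record what a type proves about its successors.
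Then we express the same information using only the permitted literals, which gives the interpolant.

\subsection{Types}

\begin{definition}
For a formula $\alpha$ let $\cl(\alpha)=\sub(\alpha)\cup\sub(\neg\alpha)$.
An \emph{$\alpha$-type} is the set of all members of $\cl(\alpha)$ that are true under some fixed Boolean valuation.
The \emph{depth} $d(X)$ of an $\alpha$-type $X$ is the number of $\nec$-formulas in $\cl(\alpha)\setminus X$.
With $Y$ ranging over $\alpha$-types, we put
\[
  S_i(X)=\set{Y\mid X\rel i Y},\qquad
  S_i(X,\chi)=\set{Y\in S_i(X)\mid \chi\in Y\text{ and } d(Y)<d(X)}.
\]
\end{definition}

Inside formulas, a type stands for the conjunction of its members.
Every $\alpha$-type is a Hintikka set and contains exactly one of $\theta,\neg\theta$ for each $\theta\in\cl(\alpha)$.
The disjunction of all $\alpha$-types is a tautology.
If $Y\in S_i(X)$, then $d(Y)\le d(X)$, with equality only if $X$ and $Y$ have the same $\nec$-formulas.

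\begin{lemma}\label{lm:types}
Let $X$ be an $\alpha$-type. Then
\begin{enumerate}
\item $\vdash X\to\nec_i\bigvee S_i(X)$;
\item $\vdash X\to\pos_i\bigvee S_i(X,\chi)$ whenever $\pos_i\chi\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1.
Since the disjunction of all types is a tautology, it suffices to find, for each type $Y\notin S_i(X)$, a formula $\theta$ with $\vdash X\to\nec_i\theta$ and $\vdash\theta\to\neg Y$.
If $X\not\sqsubseteq Y$, take a $\nec$-formula in $X\setminus Y$ and use (C).
If (R1) or (R2) fails for $\sigma$, take $\sigma$, using (M) in the second case.
If (R3) fails for $\sigma$, take $\nec_0\sigma\to\sigma$ and use (ER).

Proof of 2.
The contrapositive of (L) for $\neg\chi$ gives $\vdash X\to\pos_i(\chi\wedge\nec_i\neg\chi)$.
Together with part~1, this yields
\[
 \vdash X\to\pos_i\bigvee\set{Y\in S_i(X)\mid \chi\in Y\text{ and }\nec_i\neg\chi\in Y}.
\]
Each such $Y$ has $d(Y)<d(X)$, because $\nec_i\neg\chi\notin X$.
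\end{proof}

\subsection{Uniform Lyndon interpolation for $\CS$, $\CSM$ and $\ER$}

Fix a formula $\phi$ and a set $P\subseteq\lit(\phi)$.
The letters $X$ and $Y$ now denote $\phi$-types.

\begin{definition}[Interpolant]\label{def:interpolant}
We define formulas $\delta_X$, $\beta_X$ and $\kappa_X$ by
\begin{align*}
  \delta_X &= \bigwedge(X\cap P)\ \wedge \bigwedge_{\pos_i\chi\in X}\pos_i\bigvee_{Y\in S_i(X,\chi)}\kappa_Y,\\
  \beta_X &= \bigwedge_{i\le1}\nec_i\Biggl(\ \bigvee_{\substack{Y\in S_i(X)\\ d(Y)<d(X)}}\kappa_Y\ \vee \bigvee_{\substack{Y\in S_i(X)\\ d(Y)=d(X)}}\delta_Y\Biggr),\\
  \kappa_X &= \delta_X\wedge\beta_X .
\end{align*}
This is a recursion on $d(X)$: at each depth we define first all $\delta_X$, and then all $\beta_X$ and $\kappa_X$.
The \emph{interpolant} is
\[
  \iota=\bigvee\set{\kappa_X\mid \phi\in X}.
\]
\end{definition}

The second part of the next lemma shows that nothing was lost by writing $\delta_Y$ instead of $\kappa_Y$ in $\beta_X$.

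\begin{lemma}\label{lm:kappa}
For every $\phi$-type $X$,
\begin{enumerate}
\item $\vdash X\to\kappa_X$;
\item $\vdash\kappa_X\to\nec_i\bigvee_{Y\in S_i(X)}\kappa_Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proof of 1.
Assume the claim for all types of depth less than $k$.
Then Lemma~\ref{lm:types}(2) gives $\vdash X\to\delta_X$ for all $X$ of depth $k$.
Consequently, if $d(X)=k$, every $Y\in S_i(X)$ provably implies its own disjunct in $\beta_X$.
So Lemma~\ref{lm:types}(1) gives $\vdash X\to\beta_X$.

Proof of 2.
Let $Y\in S_i(X)$ with $d(Y)=d(X)$.
Then $X$ and $Y$ have the same $\nec$-formulas, so $S_j(Y)=S_j(X)$ for both $j$.
Hence $\beta_Y=\beta_X$, that is, $\kappa_Y=\delta_Y\wedge\beta_X$.
Since $\beta_X$ is a conjunction of $\nec$-formulas, (C) gives $\vdash\beta_X\to\nec_i\beta_X$.
Combining this with the $i$-th conjunct of $\beta_X$ proves the claim.
\end{proof}

We now have everything needed for the main theorem.

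\begin{theorem}\label{th:ulip}
$\CS$, $\CSM$ and $\ER$ have uniform Lyndon interpolation.
\end{theorem}
\begin{proof}
We show that $\iota$ satisfies Definition~\ref{def:ulip}.
By construction, $\lit(\iota)\subseteq P$.
Since $\phi\to\bigvee\set{X\mid\phi\in X}$ is a tautology, Lemma~\ref{lm:kappa}(1) gives $\vdash\phi\to\iota$.

Now suppose that $\lit(\phi)\cap\lit(\psi)\subseteq P$ and $\nvdash\iota\to\psi$.
We have to show that $\nvdash\phi\to\psi$.
Let $W$ be the set of pairs $(X,Z)$ of a $\phi$-type and a $\psi$-type such that $\kappa_X\wedge Z$ is consistent, and put
\[
  H(X,Z)=(X\cap\sub(\phi))\cup(Z\cap\sub(\neg\psi)),\qquad r(X,Z)=d(X)+d(Z).
\]
As $\iota\wedge\neg\psi$ is consistent, some $(X,Z)\in W$ has $\phi\in X$ and $\neg\psi\in Z$, and so $\phi,\neg\psi\in H(X,Z)$.
By Lemma~\ref{lm:model}, it therefore suffices to show that we have defined a Hintikka system.

\emph{Hintikka sets.}
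Both halves of $H(X,Z)$ are Hintikka sets.
So we only have to exclude a literal $\ell$ with $\ell\in X\cap\sub(\phi)$ and $\neg\ell\in Z\cap\sub(\neg\psi)$.
Such a literal lies in $\lit(\phi)\cap\lit(\psi)\subseteq P$ and is therefore a conjunct of $\kappa_X$.
This contradicts the consistency of $\kappa_X\wedge Z$.

\emph{Witnesses.}
Let $\pos_i\chi\in H(X,Z)$.
If $\pos_i\chi\in X\cap\sub(\phi)$, then the definition of $\delta_X$ and Lemma~\ref{lm:types}(1) give
\[
  \vdash\kappa_X\wedge Z\to\Bigl(\pos_i\bigvee_{Y\in S_i(X,\chi)}\kappa_Y\Bigr)\wedge\Bigl(\nec_i\bigvee_{Z'\in S_i(Z)}Z'\Bigr).
\]
If $\pos_i\chi\in Z\cap\sub(\neg\psi)$, then Lemma~\ref{lm:kappa}(2) and Lemma~\ref{lm:types}(2) give
\[
  \vdash\kappa_X\wedge Z\to\Bigl(\nec_i\bigvee_{Y\in S_i(X)}\kappa_Y\Bigr)\wedge\Bigl(\pos_i\bigvee_{Z'\in S_i(Z,\chi)}Z'\Bigr).
\]
In either case $\kappa_Y\wedge Z'$ is consistent for some $Y$ and $Z'$ in the displayed ranges, since otherwise necessitation and (K) would refute $\kappa_X\wedge Z$.
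Then $(Y,Z')\in W$ and $\chi\in H(Y,Z')$.
One of the two depths has decreased and the other has not increased, so $r(Y,Z')<r(X,Z)$.
Finally, $X\rel i Y$ and $Z\rel i Z'$ imply $H(X,Z)\rel i H(Y,Z')$.
Indeed, each requirement of Definition~\ref{def:succ} leads from a single formula $\nec_j\sigma$ to $\nec_j\sigma$ or to $\sigma$, and both $\sub(\phi)$ and $\sub(\neg\psi)$ are closed under subformulas.
So $(Y,Z')$ is a witness.
\end{proof}

\begin{remark}
By induction, $\delta_X$ has modal depth at most $2d(X)$ and $\kappa_X$ has modal depth at most $2d(X)+1$.
So if $n$ subformulas of $\phi$ begin with a modality, then $\iota$ has modal depth at most $2n+1$.
Since types are not required to be consistent, computing $\iota$ involves no test of provability in $L$.
\end{remark}

\section{Cut elimination}\label{sec:cut}

The proof of Theorem~\ref{th:ulip} is complete.
In this section we note that Lemma~\ref{lm:model} also applies to the wellfounded calculi $\g L$ of~\cite{bimodal}.
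We follow the usual argument by failed proof search, as given for $\GL$ by Sambin and Valentini~\cite{sv}.
For $\ER$, failed proof searches are also used in~\cite{becker}, where they are embedded into arithmetic.

A \emph{sequent} is an expression $\Gamma\Rightarrow_k\Delta$, where $k\in\set{0,1}$ and $\Gamma,\Delta$ are finite multisets of formulas built from variables and $\bot$ by $\to$, $\nec_0$ and $\nec_1$.
For $\CS$ and $\CSM$ the index $k$ is ignored.
The \emph{interpretation} of the sequent is $\nec_1(\bigwedge\Gamma\to\bigvee\Delta)$ if $L=\ER$ and $k=1$, and $\bigwedge\Gamma\to\bigvee\Delta$ otherwise.

\begin{definition}
$\g L$ has the axioms $p,\Gamma\Rightarrow_k p,\Delta$ and $\bot,\Gamma\Rightarrow_k\Delta$, the propositional rules
\[
 \frac{\Gamma\Rightarrow_k\Delta}{\Gamma\Rightarrow_k\bot,\Delta}\qquad
 \frac{\Gamma\Rightarrow_k\theta,\Delta\qquad \eta,\Gamma\Rightarrow_k\Delta}{\theta\to\eta,\Gamma\Rightarrow_k\Delta}\qquad
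 \frac{\theta,\Gamma\Rightarrow_k\eta,\Delta}{\Gamma\Rightarrow_k\theta\to\eta,\Delta}
\]
and the following modal rules, the second of them only if $L=\ER$:
\[
 \frac{\Sigma,\Sigma^i,\nec_i\theta\Rightarrow_i\theta}{\Sigma,\Gamma\Rightarrow_k\nec_i\theta,\Delta}\ (\nec_i)\qquad\qquad
 \frac{\sigma,\nec_0\sigma,\Gamma\Rightarrow_1\Delta}{\nec_0\sigma,\Gamma\Rightarrow_1\Delta}\ (\mathrm{Refl}).
\]
Here $\Sigma$ is a multiset of $\nec$-formulas, and $\Sigma^i$ consists of the $\sigma$ with $\nec_i\sigma\in\Sigma$ and, if $L=\CSM$ and $i=1$, also of the $\sigma$ with $\nec_0\sigma\in\Sigma$.
The rule $\mathrm{Cut}$ infers $\Gamma\Rightarrow_k\Delta$ from $\Gamma\Rightarrow_k\Delta,\chi$ and $\chi,\Gamma\Rightarrow_k\Delta$.
\end{definition}

An induction on $\theta$ shows that $\g L$ derives $\theta,\Gamma\Rightarrow_k\theta,\Delta$.
For $\theta=\nec_i\sigma$ one applies $(\nec_i)$ with $\Sigma=\set{\theta}$.

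\begin{theorem}\label{th:cut}
A sequent is derivable in $\g L$ iff it is derivable in $\g L+\mathrm{Cut}$ iff its interpretation is a theorem of $L$.
\end{theorem}
\begin{proof}
\emph{Soundness of $\g L+\mathrm{Cut}$.}
The axioms, the propositional rules and $\mathrm{Cut}$ are sound by propositional reasoning, under $\nec_1$ if necessary, and (Refl) is sound by (ER).
For $(\nec_i)$, let $\gamma=\bigwedge\Sigma\wedge\bigwedge\Sigma^i$.
The premise gives $\vdash\nec_i(\gamma\to(\nec_i\theta\to\theta))$, directly or by necessitation.
Also $\vdash\bigwedge\Sigma\to\nec_i\gamma$ by (C) and, for $\CSM$, by (M).
So (L) gives $\vdash\bigwedge\Sigma\to\nec_i\theta$, and the interpretation of the conclusion follows.

\emph{Completeness of $\g L$.}
Let $u$ be an underivable sequent.
Apply the propositional rules to it backwards, always passing to an underivable premise.
If $L=\ER$ and $u$ has index $1$, also apply (Refl) backwards once for each formula $\nec_0\sigma$ that appears on the left.
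This terminates in an underivable sequent $u'$ consisting of variables and $\nec$-formulas.
Let $H(u)$ consist of the formulas met on the left and the negations of those met on the right.
Variables and $\nec$-formulas are never removed, and no sequent on the way is an axiom, so $H(u)$ is a Hintikka set.

Now fix an underivable sequent $u_0$.
Let $B$ be the set of $\nec$-formulas used in building its formulas, and put $r(u)=|B\setminus H(u)|$ for underivable sequents $u$ made of subformulas of $u_0$.
Suppose that $\pos_i\neg\theta\in H(u)$, so that $\nec_i\theta$ is on the right of $u'$.
Let $\Sigma$ consist of all $\nec$-formulas on the left of $u'$.
Since $u'$ is underivable, $\nec_i\theta\notin\Sigma$, and the sequent $v=(\Sigma,\Sigma^i,\nec_i\theta\Rightarrow_i\theta)$ is underivable.
We have $H(u)\rel i H(v)$, $\neg\theta\in H(v)$ and $r(v)<r(u)$.
Because the rank decreases, closing $\set{u_0}$ under the passage from $u$ to these $v$ gives a finite set, which is a Hintikka system.

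Write $u_0=(\Gamma\Rightarrow_k\Delta)$.
By Lemma~\ref{lm:model}, $\bigwedge\Gamma\to\bigvee\Delta$ is false throughout the column of $u_0$, and so it is not a theorem.
If $L=\ER$ and $k=1$, add a new element $o$ with $H(o)=\varnothing$ and $r(o)>r(u_0)$.
Then $H(o)\rel 1 H(u_0)$, so $\nec_1(\bigwedge\Gamma\to\bigvee\Delta)$ is false at $(o,0)$ and is not a theorem either.
\end{proof}

\section{Conclusion and Future Work}

Uniform Lyndon interpolation for $\CS$, $\CSM$ and $\ER$ follows from one recursion on types and one model existence lemma.
In the proof, the axioms (M) and (ER) appear only in Lemma~\ref{lm:model}(2) and Lemma~\ref{lm:types}(1), where they correspond to (R2) and (R3).
It would be interesting to know which other bimodal provability logics can be described by conditions of this kind.
We have also not examined whether the bound $2n+1$ on the modal depth is optimal.

\end{document}
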